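\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\SL#1{{S\!L}_{#1}}
\def\defn#1{{\bf #1}}
\def\un{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Bounded completion]{Bounded Completion of $\SL{k}$-Friezes and Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for $k\geq 3$, every totally positive fragment of an integral $\SL{k}$-frieze can be completed by inserting $Ck$ columns in each gap, where $C$ is an absolute constant. This is a totally positive form of the bounded generation theorem of Carter and Keller. It follows that the friezes of one fixed width contain all totally positive matrices of $\SL{k}(\Z)$, and that quiddities can be shortened anywhere by a rewriting of bounded length. We also show that every finite tame $\SL{k}$-array of positive integers lies in a doubly periodic positive tiling. All of this fails for $k=2$.
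\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\footnotesize\tableofcontents}
\parskip=6pt

\section{Introduction}
The positive integer friezes of Conway and Coxeter \cite{CC} are governed by one local rule, which amounts to cutting an ear off a triangulated polygon. Bergeron and Reutenauer \cite{BR} placed friezes among the tame $\SL{k}$-tilings, and derived this rule from a presentation of $\SL{2}(\Z)$. They left two subjects for later: the corresponding theory for $k\geq 3$, and doubly periodic tilings. A small $\SL{3}$-frieze is shown in Figure~\ref{fig1}.
\begin{figure}[ht]
$$\begin{array}{ccccccccccc}
&\ddots&&&\ddots\\
0&0&1&2&2&1&0&0\\
&0&0&1&2&2&1&0&0\\
&&0&0&1&2&2&1&0&0\\
&&&0&0&1&2&2&1&0&0\\
&&&&&&\ddots&&&\ddots
\end{array}$$
\caption{A positive $\SL{3}$-frieze of width $2$.}\label{fig1}
\end{figure}

For $k=2$, positive tilings have since been classified \cite{BHJ,Short}. For larger $k$, tame friezes and tilings are described by sequences of vectors \cite{MGOST,PS}, but those that are both integral and positive are poorly understood. The positive $\SL{3}$-friezes of widths $1$ to $4$ number $5$, $51$, $868$ and $26952$ (see \cite{MGOT,BFGST,Zhang}), and cluster algebras supply infinitely many in each larger width \cite{MG}. The general result closest to ours is due to Cuntz \cite[Theorem 7.1]{Cuntz}, following \cite{CH} for $k=2$: every totally positive configuration of primitive vectors is contained in some frieze. The proof is a descent of Euclidean type, so the width obtained depends on the entries of the configuration. For $k=2$ this cannot be avoided, since each width carries only finitely many friezes.

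We prove that this dependence disappears when $k\geq 3$. However large the entries are, $Ck$ new vectors suffice to fill any gap, and prescribed stretches of the frieze can be kept intact (Theorem~\ref{main}). This determines the quiddities of totally positive friezes up to a bounded number of consecutive letters: the other letters are exactly the integer solutions of the evident inequalities. It also gives a local reduction rule for every $k\geq 3$, and shows that every totally positive matrix of $\SL{k}(\Z)$ occurs in a frieze of width $O(k)$. The same method shows that positive doubly periodic tilings contain all finite positive tame arrays.

Without the positivity requirement, the existence of a bound is essentially the theorem of Carter and Keller \cite{CK} that $\SL{k}(\Z)$ is boundedly generated by elementary matrices. The difficulty is that a totally positive sequence can never turn back, so that even a single elementary matrix has no obviously bounded cost. We find a positive version of the multiplicativity of Mennicke symbols, and combine it with a cyclotomic identity and a case of Waring's problem to bound this cost. The argument of Carter and Keller can then be carried out within the positive world.

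\section{Definitions}
All arrays have integer entries. Following \cite{BR}, an \defn{$\SL{k}$-array} is a matrix, indexed by two intervals of $\Z$ with at least $k$ elements each, whose adjacent $k\times k$ minors equal $1$. It is a \defn{tiling} if both intervals are $\Z$, and it is \defn{tame} if its rank is $k$. We call it \defn{totally positive} if all its minors of order at most $k$ are positive.

Let $n\geq k$. A sequence $v_1,\ldots,v_n$ in $\Z^k$ is a \defn{path} if any $k$ consecutive terms have determinant $1$. A sequence in $\R^k$ is \defn{convex} if
$$\det(v_{i_1},\ldots,v_{i_k})>0\qquad\text{whenever } i_1<\cdots<i_k.$$
Convexity is preserved by the \defn{rotation} that replaces the sequence by $v_2,\ldots,v_n,(-1)^{k-1}v_1$. A path is a \defn{polygon} if it remains a path when extended by $v_{i+n}=(-1)^{k-1}v_i$. The \defn{frieze} of a polygon is the tiling
$$a_{ij}=\det(v_i,\ldots,v_{i+k-2},v_j).$$
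Its \defn{band} is the region $i+k\leq j\leq i+n-2$, and its \defn{width} is $n-k-1$. All tame integral $\SL{k}$-friezes arise in this way \cite{MGOST,PS}.

A frieze is \defn{totally positive} if its polygon is convex. These are the friezes of \cite{Cuntz}, at which all cluster variables of the Grassmannian are positive integers. For $k=2$ and $k=3$, the condition just says that the entries in the band are positive.

The \defn{word} of a path $v_1,\ldots,v_{n+k}$ is the sequence $\lambda_1\cdots\lambda_n$ of its linearization coefficients $\lambda_i\in\Z^{k-1}$, defined by
$$v_{i+k}=\lambda_{i,1}v_{i+k-1}-\lambda_{i,2}v_{i+k-2}+\cdots+(-1)^{k-1}v_i.$$
Every word comes from a path, unique up to $\SL{k}(\Z)$, and we call the word convex if this path is. A \defn{quiddity} is the cyclic word $\lambda_1\cdots\lambda_n$ of a convex polygon with $n$ vertices.

\section{Completion of convex sequences}
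A \defn{block} is a nonempty sequence in $\Z^k$ that is either a path or part of a basis of $\Z^k$. For instance, a single primitive vector is a block. Any run of consecutive vertices of a polygon is a block, so the hypotheses of our main result are necessary.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $k\geq 3$, and let $B_1B_2\cdots B_r$ be a convex sequence in $\Z^k$, where each $B_i$ is a block. Then, for any integers $N_1,\ldots,N_r\geq Ck$, there are sequences $X_i$ of length $N_i$ such that
$$B_1X_1B_2X_2\cdots B_rX_r$$
is a convex polygon.
\end{theorem}

The order of growth in $k$ is optimal, since two vertices that are congruent modulo $2$ must be separated by at least $k-1$ others. The proof is in Section~\ref{proofs}. We first record two elementary facts, the first of which is a form of Fekete's criterion.

\begin{lemma}\label{fekete}
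Let $v_1,\ldots,v_n\in\R^k$, with $n\geq k$. Suppose that, for each $m\leq k$, any $m$ consecutive terms have a positive minor in the first $m$ rows. Then the sequence is convex.
\end{lemma}

\begin{proof}[\bf Proof.]
We use induction on $k$, the case $k=1$ being clear. Rescale so that all first coordinates are $1$. The differences $d_i=v_{i+1}-v_i$, viewed in $\R^{k-1}$, satisfy the same hypothesis. Now $\det(v_{i_1},\ldots,v_{i_k})$ is the sum of the $\det(d_{j_1},\ldots,d_{j_{k-1}})$ over all choices of $i_a\leq j_a<i_{a+1}$.
\end{proof}

\begin{lemma}\label{extend}
Let $v_1,\ldots,v_n$ be a convex sequence in $\Z^k$.
\begin{enumerate}
\item[(i)] Let $v=\sum_{j=1}^k(-1)^{j-1}\mu_jv_{n+1-j}$, where $\mu_k>0$ and each other $\mu_j$ is large enough in terms of $\mu_{j+1},\ldots,\mu_k$. Then $v_1,\ldots,v_n,v$ is convex.
\item[(ii)] If the last $m\leq k-1$ terms are part of a basis of $\Z^k$, then such a $v$ can be chosen so that these terms and $v$ are part of a basis.
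\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
(i) Let $I$ be a set of $k-1$ indices, and let $j\leq k$ be least such that $n+1-j\notin I$. In $\det(v_I,v)$, the coefficients of $\mu_1,\ldots,\mu_{j-1}$ vanish. That of $\mu_j$ is the positive minor indexed by $I\cup\{n+1-j\}$.

(ii) Choose a basis $b_1,\ldots,b_k$ of $\Z^k$ such that $b_j$ is a positive multiple of $(-1)^{j-1}v_{n+1-j}$ modulo the span of $v_{n+2-j},\ldots,v_n$. Take $v=b_k+\sum_{j<k}n_jb_j$, with the integers $n_{k-1},\ldots,n_1$ successively large. Then (i) applies. The last $m$ terms generate the same group as $b_1,\ldots,b_m$, and $b_1,\ldots,b_{k-1},v$ is a basis.
\end{proof}

\section{Paths associated to chains}\label{chains}
We now break each step of a path into $k-1$ steps of rank two, in a setting where convexity is automatic. The underlying moves on words are the usual ones of total positivity \cite{BFZ} and of Demazure weaves \cite{CGGLSS}. What we add is a record of their arithmetic.

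Fix a subgroup $\Lambda\cong\Z^k$ of $\Q^k$. A $k\times k$ matrix $g$ is \defn{admissible} if its leading principal minors are positive. Equivalently, $g=L(g)\,b$, where $L(g)$ is lower unitriangular and $b$ is upper triangular with positive diagonal. A \defn{flag} is a rational lower unitriangular matrix $L$. A \defn{frame} of $L$ is an admissible $g$, with $L(g)=L$, whose columns form a basis of $\Lambda$. Taking a basis adapted to the spans of the first columns of $L$, we see that every flag has a frame. It is unique up to an integral upper unitriangular factor on the right.

For $1\leq i<k$, let $y_i(t)=I+tE_{i+1,i}$, and let $\varphi_i(A)$ be the identity matrix with the $2\times 2$ matrix $A$ placed in rows and columns $i,i+1$. An \defn{edge} of \defn{type} $i$ is a pair of flags $(L,\,L\,y_i(t))$ with $t>0$. A \defn{chain} is a sequence of edges, each starting where the previous one ends, and its \defn{word} is the list of their types. Whenever we \defn{replace} a chain by another, it is understood that they have the same two ends.

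Let $g=Lb$ be admissible, and let $\left(\begin{smallmatrix}\alpha&\beta\\0&\delta\end{smallmatrix}\right)$ be the submatrix of $b$ in rows and columns $i,i+1$. Let $A\in\SL{2}(\Z)$ have first column $x=(x_1,x_2)$. Then $g\varphi_i(A)$ is admissible if and only if $\alpha x_1+\beta x_2>0$, and in that case
\begin{equation}\label{step}
L\bigl(g\varphi_i(A)\bigr)=L\,y_i(t(x)),\qquad t(x)=\frac{\delta x_2}{\alpha x_1+\beta x_2}.
\end{equation}
The map $t$ is a bijection from the primitive vectors of this half-plane onto $\Q$, and $t(x)<t(x')$ exactly when $\det(x,x')>0$.

Hence, if $g$ is a frame of the start of an edge of type $i$, its end has a frame $g\varphi_i(A)$, where $A\in\SL{2}(\Z)$ has first column $(c,H)$ with $H>0$. Other choices of frames only change $c$ by a multiple of $H$. We call $(H,c)$, with $c\in(\Z/H\Z)^\times$, the \defn{symbol} of the edge. More generally, when $g$ is a frame, the edge from $L\,y_i(t(x))$ to $L\,y_i(t(x'))$ has the symbol given by
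$$H=\det(x,x'),\qquad x'\equiv c\,x \pmod H.$$
We denote this edge by $(x,x')$. Its symbol determines the pair $(x,x')$ up to $\SL{2}(\Z)$. An edge is \defn{unimodular} if $H=1$, and we then write $\un$ for its symbol. A chain is unimodular if all its edges are.

\begin{lemma}\label{moves}
The following replacements are possible.
\begin{enumerate}
\item[(a)] Two consecutive edges of the same type may be merged. An edge $(x,x')$ may be subdivided into $(x,x'')$ and $(x'',x')$, for any primitive $x''$ that is a positive combination of $x$ and $x'$. In particular, for $H,K\geq 1$, we have the subdivisions
\begin{align}
(H,c)&\ \longrightarrow\ \un,\ (K,H) &&\text{if } K\equiv -c \pmod H,\label{euclid}\\
\un&\ \longrightarrow\ (K,H),\ (H,K^{-1}) &&\text{if } \gcd(H,K)=1.\label{split}
\end{align}
\item[(b)] If $|i-j|\geq 2$, consecutive edges of types $i$ and $j$ may be exchanged, keeping their symbols.
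\item[(c)] If $|i-j|=1$, a chain with word $iji$ may be replaced by one with word $jij$. If the symbols of the first are $(H,c),\un,(H,c')$, then those of the second are $\un,(H,cc'),\un$.
\end{enumerate}
In particular, the moves $i\to ii$, $ij\to ji$ and $iji\to jij$ can be performed on unimodular chains.
\end{lemma}

\begin{proof}[\bf Proof.]
(a) The general statement follows from (\ref{step}). For (\ref{euclid}), take $x''=(Kx+x')/H$, so that $\det(x,x'')=1$, $\det(x'',x')=K$ and $x'=Hx''-Kx$. For (\ref{split}), take $x''=Hx+Kx'$.

(b) The matrices $\varphi_i(A)$ and $\varphi_j(B)$ commute, and right multiplication by $\varphi_i(A)$ changes only the $i$-th leading minor. So $g\varphi_j(B)$ is admissible when $g$ and $g\varphi_i(A)\varphi_j(B)$ are.

(c) The replacement comes from the identity
$$y_i(r)\,y_j(s)\,y_i(t)=y_j\!\left(\tfrac{st}{r+t}\right)y_i(r+t)\,y_j\!\left(\tfrac{rs}{r+t}\right).$$
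Let $m=\min(i,j)$, and let $g$ be a frame of the common start. Each flag of the two chains has a frame $g\cdot\mathrm{diag}(I,M,I)$, with $M\in\SL{3}(\Z)$ in positions $m,m+1,m+2$. The orthogonal primitive vectors $p=Me_1$ and $\ell=Me_1\times Me_2$ depend only on the flag. An edge of type $m$ and symbol $(H,c)$ fixes $\ell$, and changes $p$ into $p'=cp+H\,Me_2$. Thus
$$p\times p'=H\ell,\qquad p'\equiv c\,p\pmod H.$$
An edge of type $m+1$ fixes $p$, and changes $\ell$ into $\ell'=c\ell+H\,Me_1\times Me_3$. Thus $\ell\times\ell'=Hp$ and $\ell'\equiv c\,\ell \pmod H$. These rules are symmetric in $p$ and $\ell$, so we may suppose that $i=m$.

The two chains are then of the form
$$(p,\ell),\ (q,\ell),\ (q,\ell'),\ (p',\ell')\qquad\text{and}\qquad (p,\ell),\ (p,\ell''),\ (p',\ell''),\ (p',\ell').$$
Let $K_1,K_2,K_3$ be the first entries of the symbols in the second one. As $q=\ell\times\ell'$, expanding the triple products $p\times(\ell\times\ell')$ and $(\ell\times\ell')\times p'$ gives $p\cdot\ell'=\ell\cdot p'=H$. As $K_2\ell''=p\times p'$, expanding $\ell\times(p\times p')$ and $(p\times p')\times\ell'$ gives $\ell\cdot p'=K_1K_2$ and $p\cdot\ell'=K_2K_3$. Finally $p'\equiv cc'p\pmod H$, so $H$ divides $p\times p'$, and hence divides $K_2$. Therefore $K_2=H$ and $K_1=K_3=1$, and the middle symbol is $(H,cc')$.
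\end{proof}

Sequences of vectors correspond to the powers of the word $\gamma=1\,2\cdots(k-1)$.

\begin{lemma}\label{dictionary}
{\rm (i)} Consider a chain with word $\gamma^m$, where $m\geq k-1$. Let $L_j$ be the flag reached after $\gamma^j$, and $x_j$ the first column of its frames. Then $x_0,\ldots,x_m$ is convex. If the edges between $L_j$ and $L_{j+k-1}$ are unimodular, then $x_j,\ldots,x_{j+k-1}$ is a basis of $\Lambda$.

{\rm (ii)} If the rational matrices $(v_1,\ldots,v_k)$ and $(v_2,\ldots,v_{k+1})$ are admissible, then their flags are joined by a chain with word $\gamma$. This chain is unimodular if the first matrix is a frame.
\end{lemma}

\begin{proof}[\bf Proof.]
(i) Choose frames $g_{j+1}=g_jM_j$, with $M_j$ of the form $\varphi_1(A_1)\cdots\varphi_{k-1}(A_{k-1})$. The matrix $M_j$ vanishes below its subdiagonal, and its subdiagonal lists the numbers $H$ of the $k-1$ edges. Since $x_{j+r}=g_jM_j\cdots M_{j+r-1}e_1$, the matrix $g_j^{-1}(x_j,\ldots,x_{j+r})$ is upper triangular with positive diagonal, for $r<k$ and $j+r\leq m$. This diagonal consists of $1$'s if the edges involved are unimodular. Both claims follow, the first by Lemma~\ref{fekete}.

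(ii) Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Multiplying the first matrix by $\varphi_1(S)\cdots\varphi_r(S)$ gives
$$(v_2,\ldots,v_{r+1},(-1)^rv_1,v_{r+2},\ldots,v_k).$$
This is admissible, as each of its leading minors is a leading minor of one of the two given matrices. By (\ref{step}), each factor gives an edge. For $r=k-1$, the first $k-1$ columns are those of the second matrix, so the flags agree.
\end{proof}

We write $\Delta$ for any reduced word of the longest element of the symmetric group $\mathfrak S_k$. The following is the form of Theorem~\ref{main} for chains. It is proved in Section~\ref{proofs}.

\begin{theorem}\label{chainthm}
There is an absolute integer constant $C_1$ such that, for $k\geq 3$ and $m\geq C_1k$, every chain whose word begins with $\Delta$ may be replaced by a unimodular chain with word $\gamma^m$.
\end{theorem}

\section{The cost of an edge}
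We measure how hard it is to make an edge unimodular, given some room in rank three. The \defn{cost} $f(H,c)$ is the least $m$ (possibly infinite) for which the following holds, for all $k$, all $\Lambda$, and all types $i,j$ with $|i-j|=1$:
\begin{quote}
a unimodular chain with word $iji$, followed by an edge of type $i$ and symbol $(H,c)$, may be replaced by a unimodular chain with word $W\,iji$, where $W$ is a word in $i$ and $j$ of length at most $m$.
\end{quote}
Since $iji$ and $jij$ are interchangeable, the same then holds for an edge of type $j$. If the unimodular chain $iji$ is followed by several edges of types $i$ or $j$, we may treat them from left to right. The length of the resulting $W$ is at most the sum of their costs.

\begin{proposition}\label{bounded}
The function $f$ is bounded by an absolute constant $C_0$.
\end{proposition}

The proof, given in Section~\ref{proofs}, rests on the next two lemmas.

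\begin{lemma}\label{rules}
Let $H,K\geq 1$.
\begin{enumerate}
\item[(i)] A unimodular edge has cost at most $1$. The cost of an edge is at most the sum of the costs in any subdivision of it.
\item[(ii)] If $K\equiv -c\pmod H$, then $f(H,c)\leq 1+f(K,H)$. Hence $f(H,-1)\leq 2$, and $f(H,c)\leq H$.
\item[(iii)] If $\gcd(H,K)=1$, then $f(H,cK)\leq f(H,c)+f(K,H)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
The move $iji\cdot i\to j\cdot iji$ and the remark above give (i). Part (ii) follows from (\ref{euclid}), the last bound by induction with $K<H$.

For (iii), consider a unimodular chain $iji$ followed by an edge of type $i$ and symbol $(H,cK)$. On the unimodular part, perform the moves
$$iji\to jij\to jijj\to ijij\to iji\cdot i\cdot j.$$
Subdivide the fourth edge by (\ref{split}). The initial $iji$ is now followed by edges of types $i,i,j,i$, with symbols
$$(K,H),\quad (H,K^{-1}),\quad \un,\quad (H,cK).$$
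Lemma~\ref{moves}(c) turns the last three into $\un,(H,c),\un$. It remains to add up the costs.
\end{proof}

The symbol $(H,1)$ is that of an elementary matrix. Subdivision alone only gives it the cost $H$, in contrast with the symbol $(H,-1)$. We get around this by first treating moduli for which $-1$ is a short product of cheap factors.

\begin{lemma}\label{flat}
For all $H\geq 1$, we have $f(H,1)\leq 2063$.
\end{lemma}

\begin{proof}[\bf Proof.]
Suppose first that $H=P(d):=d^4+5d^2+5$ for some $d\in\Z$. Then $H$ is odd. Put
$$t=d^2+d+3,\qquad t'=d^2-d+3,\qquad r=(H+1)/2.$$
We have $tt'=H+4$. So $t$ and $r$ are prime to $H$, and Lemma~\ref{rules}(ii) gives
$$f(t,H)\leq 1+f(4,t)\leq 5,\qquad f(r,H)=f(r,-1)\leq 2.$$
In $\Z/H\Z$, the element $z=tr=t/2$ has inverse $t'/2$, so that $u:=z+z^{-1}=d^2+3$. Therefore
$$z^2-z+1-z^{-1}+z^{-2}=u^2-u-1=P(d)=0,$$
whence $z^5=-1$. Thus $1\equiv(-1)\,t^5r^5\pmod H$, and ten applications of Lemma~\ref{rules}(iii) give
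$$f(P(d),1)\leq 2+5\cdot 7+5\cdot 4=57.$$

Subdividing the edge from $(1,0)$ to $(1,H+H')$ at $(1,H)$ shows that
$$f(H+H',1)\leq f(H,1)+f(H',1).$$
We now use Liouville's method for sums of fourth powers. Write any $n\geq 0$ as $d_1^2+\cdots+d_4^2$. Then
$$\sum_{a<b}\bigl(P(d_a+d_b)+P(d_a-d_b)\bigr)=6n^2+30n+60=12\binom{n+3}{2}+24.$$
Hence $f(12\tau+24,1)\leq 12\cdot 57=684$ for each triangular number $\tau\geq 3$. This also holds for $\tau=0,1$, since $f(H,1)\leq H$. By Gauss's theorem on sums of three triangular numbers, each $H\geq 72$ is a sum of three numbers $12\tau+24$ and of a remainder between $0$ and $11$. So $f(H,1)\leq 3\cdot 684+11$.
\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[\bf Proof of Proposition~\ref{bounded}.]
We write $X\lesssim Y$ if $X\leq Y+O(1)$, with an absolute constant. Taking $K=H-1$ in Lemma~\ref{rules}(iii), and using Lemma~\ref{flat}, we get
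\begin{equation}\label{sign}
f(H,-c)\lesssim f(H,c).
\end{equation}
For coprime integers $a,b$, let $F(a,b)$ be the larger of $f(|b|,a)$ and $f(|b|,-a)$, with $F(\pm1,0)=0$. For $A\in\SL{2}(\Z)$ with first column $(a,b)$, put $F(A)=F(a,b)$. We claim that $F$ satisfies one-sided forms of the relations between Mennicke symbols (see \cite{Morris}):
\begin{align}
F(a,b)&\lesssim 0\qquad\text{if } a\equiv\pm1\pmod b,\label{F1}\\
F(a,b)&\lesssim F(b,a),\label{F2}\\
F(a,bb')&\lesssim F(a,b)+F(a,b'),\label{F3}\\
F(AB)&\lesssim F(A)+F(B).\label{F4}
\end{align}
In the first three, the left-hand side is at most $1$ if one of the integers vanishes. Otherwise, (\ref{F1}) follows from Lemma~\ref{flat} and (\ref{sign}), and (\ref{F2}) from Lemma~\ref{rules}(ii) and (\ref{sign}). Next, Lemma~\ref{rules}(iii) gives $F(bb',a)\lesssim F(b,a)+F(a,b')$, which implies (\ref{F3}) by (\ref{F2}).

For (\ref{F4}), define $F[x,x']=F(G^{-1}x')$ for primitive vectors $x,x'$, where $G\in GL_2(\Z)$ has first column $x$. This does not depend on $G$, and is invariant under $GL_2(\Z)$ and under sign changes of $x$ or $x'$. We must show that $F[x,x']\lesssim F[x,x'']+F[x'',x']$, for $x=e_1$, $x''=Ae_1$ and $x'=ABe_1$. This is clear if two of the vectors are proportional. Otherwise, after sign changes and possibly a reflection, $x''$ is a positive combination of $x$ and $x'$, and $\det(x,x')>0$. We conclude by Lemma~\ref{rules}(i) and (\ref{sign}).

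The rest is the argument of Carter and Keller \cite{CK}, which only needs these four relations. Let $A=\left(\begin{smallmatrix}a&b'\\b&d\end{smallmatrix}\right)\in\SL{2}(\Z)$. By (\ref{F1}) and (\ref{F4}), an elementary row or column operation changes $F(A)$ by $O(1)$. So we may assume that $a$ is odd. By Dirichlet's theorem, choose a prime $p$ with $p\equiv b\pmod a$ and $p\equiv 3\pmod 4$. Then choose an odd prime $q\equiv b'\pmod a$, with $q\equiv-1$ modulo each prime that divides $(p-1)/2$ but not $a$. Since $pq\equiv-1\pmod a$, we have in fact $q\equiv-1$ modulo every prime divisor of the odd number $(p-1)/2$. Hence $(p-1)/2$ and $(q-1)/2$ are coprime, and they have respective multiples $m$ and $n$ with $m+n=1$. After two more elementary operations, we may assume that $b=p$ and $b'=q$.

By the Cayley--Hamilton theorem, $A^m=xI+yA$ with $x,y\in\Z$. Its first column is $(z,yp)$, where $z=x+ya$. If $y=0$, then $F(A^m)=0$. Otherwise, taking determinants shows that $y$ divides $x^2-1$. So $y=y_1y_2$, with $z\equiv1\pmod{y_1}$ and $z\equiv-1\pmod{y_2}$. Moreover $z\equiv a^m\equiv\pm1\pmod p$, because $A$ is triangular modulo $p$. Hence $F(A^m)\lesssim 0$, by (\ref{F3}) and (\ref{F1}).

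Likewise, the second column of $A^n$ has the form $(y'q,z')$, with $z'\equiv d^n\equiv\pm1\pmod q$, and $F(z',y'q)\lesssim0$. This column is the first column of $A^nS$. So $F(A^nS)\lesssim 0$ by (\ref{F2}), and $F(A^n)\lesssim0$ by (\ref{F4}). Finally, $F(A)=F(A^mA^n)\lesssim0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{chainthm}.]
By Tits's theorem \cite[Theorem 3.3.1]{BB}, any two reduced words $\Delta$ are connected by the moves (b) and (c) of Lemma~\ref{moves}. So we may pass freely between them, preserving unimodularity if it holds. In particular, $\Delta$ may be made to begin, or to end, with any given letter.

We first establish an insertion rule: \emph{a unimodular chain with word $\Delta W$ may be replaced by a unimodular chain with word $\Delta W'$, whenever $W$ is obtained from $W'$ by deleting letters.} Indeed, put $i^*=k-i$, and write $\Delta=i^*u$. Then $ui$ is also a reduced word of the longest element, so $\Delta i$ and $i^*\Delta$ are interchangeable. Moreover, $\Delta$ may be replaced by $\Delta i$, by doubling a final letter $i$. Hence, for unimodular chains,
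$$\Delta W_1W_2\ \to\ W_1^*\Delta W_2\ \to\ W_1^*\Delta\,i\,W_2\ \to\ \Delta W_1\,i\,W_2.$$

Now take the given chain. Merging its later edges into $\Delta$ one at a time, we may assume that its word is $\Delta$. By (\ref{euclid}), such a chain may be replaced by a unimodular edge of any given type, followed by another chain with word $\Delta$. Repeating this, we obtain a unimodular chain $\Delta$ followed by an arbitrary chain $\Delta$.

For the second one, choose the standard reduced word made of $k$ factors, alternately $1\,3\,5\cdots$ and $2\,4\,6\cdots$. Sort the letters in each factor according to their residue modulo $4$. This writes $\Delta$ as a product of at most $2k$ \defn{layers}, in each of which the letters differ by at least $4$.

We treat the edges of this second chain from left to right. At each stage, a unimodular chain $\Delta W$ is followed by an edge of some type $i$. Since $k\geq 3$, there is a type $j=i\pm1$. The insertion rule replaces $\Delta W$ by $\Delta W\,iji$, and Proposition~\ref{bounded} then applies to the final $iji$ and the edge. The net effect is that the edge is traded for at most $C_0+3$ unimodular edges of types $i$ and $j$.

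The words that come from different letters of one layer commute letter by letter. Interleaving them, we turn each layer into a product of at most $C_0+3$ increasing words. We thus reach a unimodular chain $\Delta W$, where $W$ is obtained from $\gamma^{2k(C_0+3)}$ by deleting letters.

Finally, commutations transform $\gamma^{k-1}$ into a word beginning with
\begin{equation}\label{prefix}
\Delta=(1\,2\cdots(k-1))\,(1\,2\cdots(k-2))\cdots(1).
\end{equation}
So the insertion rule, followed by commutations, produces $\gamma^m$ for each $m\geq k-1+2k(C_0+3)$. We may take $C_1=2C_0+7$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}.]
Take $C=C_1+3$. Using rotations and Lemma~\ref{extend}(ii), append $4k$ vectors to each block. The whole sequence stays convex, and each block becomes a path. We close the gaps one at a time.

After a rotation, the sequence is $v_1,\ldots,v_n$, and the gap under consideration lies between $v_s$ and $v_{s+1}$. We may assume that $v_{s-2k+2},\ldots,v_s$ and $v_{s+1},\ldots,v_{s+2k-1}$ are paths. (When only one gap remains, the rotation cuts the single block in its middle.) Temporarily append $2k-1$ vectors by Lemma~\ref{extend}(i), and use the last $k$ of them as the coordinate basis of $\Q^k$. This change of coordinates has positive determinant, and it turns $\Z^k$ into a lattice $\Lambda$. By convexity, the matrices $(v_j,\ldots,v_{j+k-1})$ are now admissible for $1\leq j\leq n$. Let $L_j$ be their flags.

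By Lemma~\ref{dictionary}(ii), each $L_j$ is joined to $L_{j+1}$ by a chain with word $\gamma$. This chain is unimodular for $s-2k+2\leq j\leq s-k$ and for $s+1\leq j\leq s+k$. The chain from $L_{s-k+1}$ to $L_{s+1}$ has word $\gamma^k$. By (\ref{prefix}) and Theorem~\ref{chainthm}, we may replace it by a unimodular chain with word $\gamma^m$, for any $m\geq C_1k$.

Apply Lemma~\ref{dictionary}(i) to the resulting chain from $L_1$ to $L_n$. Since $v_j$ is primitive, it is the first column of the frames of $L_j$. So we obtain a convex sequence
$$v_1,\ldots,v_{s-k+1},\ x_1,\ldots,x_{m-1},\ v_{s+1},\ldots,v_n.$$
Any $k$ consecutive terms that include some $x_j$ form a basis of $\Lambda$. In the original coordinates their determinant is $1$, by convexity. So the gap is closed.

The $k-1$ discarded vectors are among the $4k$ that we appended. Thus the gap following $B_i$ receives $4k-(k-1)+(m-1)=3k+m$ vectors, and we choose $m=N_i-3k$.
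\end{proof}

\section{Applications}
Throughout this section, $k\geq 3$ and $C$ is the constant of Theorem~\ref{main}.

\subsection{Quiddities revisited}
For $k=2$, a quiddity is shortened by the rule $(a+1)\,1\,(b+1)\to a\,b$, which applies only where a letter $1$ occurs. In higher rank, a reduction of bounded length is available at every position.

\begin{corollary}\label{quiddity}
Let $M=(C+1)k$.
\begin{enumerate}
\item[(i)] For $p\geq n+M$, a word of length $n$ is a factor of a quiddity of length $p$ if and only if it is convex.
\item[(ii)] In a quiddity, any factor of length greater than $M$ can be replaced by a word of length $M$ so as to give a quiddity again. Hence every quiddity is obtained from one of length at most $M$ by repeatedly replacing $M$ consecutive letters with $M+1$ letters.
\item[(iii)] For $p\geq n+M$, the factors of length $n$ of the quiddities of length $p$ are Zariski dense in $(\R^{k-1})^n$, and they take all possible values modulo every integer.
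\end{enumerate}
\end{corollary}

\begin{proof}[\bf Proof.]
Part (i) is Theorem~\ref{main} for a single block of $n+k$ vectors. For (ii), apply (i) to the complementary factor, which is convex. For (iii), build a convex word letter by letter, using Lemma~\ref{extend}(i) with $\mu_k=1$. Each coordinate in turn may be any sufficiently large integer.
\end{proof}

\subsection{Totally positive arrays}

\begin{corollary}\label{arrays}
A tame $\SL{k}$-array of size $r\times s$ is totally positive if and only if it occurs as an adjacent submatrix in the band of a totally positive frieze. The frieze may be taken of any width $w\geq r+s+2Ck$. In particular, the totally positive friezes of width $2(C+1)k$ contain all totally positive matrices of $\SL{k}(\Z)$.
\end{corollary}

\begin{proof}[\bf Proof.]
Let $(a_{ij})$ be totally positive, with rows $R_1,\ldots,R_r$. Add the row $\sum_j(-1)^{j-1}\mu_jR_{r+1-j}$, with $\mu_k=1$ and the other $\mu_j$ successively large integers. The proof of Lemma~\ref{extend}(i) applies to all minors of order at most $k$, so the new tame $\SL{k}$-array is totally positive. Doing this repeatedly on all four sides, we extend the array to a totally positive tame tiling.

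Write $a_{ij}=\psi_i(w_j)$, where $w_j=(a_{1j},\ldots,a_{kj})$. The $w_j$ form a path, and so do the integral linear forms $\psi_i$. Define $u_i\in\Z^k$ by
\begin{equation}\label{dual}
\psi_{i-k+1}(u_i)=1,\qquad \psi_{i-k+2}(u_i)=\cdots=\psi_i(u_i)=0.
\end{equation}
For $0\leq m\leq k$, we have (compare \cite[Proposition 3.5]{BFGST})
\begin{equation}\label{minors}
\det(u_{i+m-1},\ldots,u_{i+k-2},w_{j_1},\ldots,w_{j_m})=\det\bigl(a_{i+\alpha-1,\,j_\beta}\bigr)_{1\leq\alpha,\beta\leq m}.
\end{equation}
Indeed, applying $\psi_{i+m-k},\ldots,\psi_{i+m-1}$ to the vectors on the left gives a block triangular matrix whose first block is unitriangular. The case $m=0$ shows that the $u_i$ form a path.

Express $u_1,\ldots,u_{r+k-2},w_1,\ldots,w_s$ in the basis $w_{s+1},\ldots,w_{s+k}$. Each minor required by Lemma~\ref{fekete} has the form (\ref{minors}), with $j_1<\cdots<j_m$. So this sequence is convex, and it consists of two blocks. Theorem~\ref{main} completes it to a convex polygon, whose frieze has width $r+s+N_1+N_2-3$. By the case $m=1$ of (\ref{minors}), the band contains the given array.

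Conversely, the frieze of a convex polygon satisfies (\ref{dual}) and (\ref{minors}) with $u_i=w_i=v_i$. So the adjacent minors of order at most $k$ in its band are positive. Applying Lemma~\ref{fekete} to columns, and then to rows, shows that every rectangle in the band is totally positive.
\end{proof}

\subsection{Toric tilings}
A positive $\SL{2}$-tiling cannot have a horizontal period, since $a_{i+1,j}/a_{ij}$ increases with $j$. (See \cite{torus} for the antiperiodic case.) Bergeron and Reutenauer exhibited a positive doubly periodic $\SL{3}$-tiling, and suggested that there are many such tilings \cite[Section 9]{BR}. In fact they contain every possible finite pattern. Here only the entries are assumed positive.

\begin{proposition}\label{toric}
Every tame $\SL{k}$-array of positive integers, of size $r\times s$, occurs in a tame $\SL{k}$-tiling of positive integers having a vertical period at most $r+O(k^3)$ and a horizontal period at most $s+O(k^3)$.
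\end{proposition}

\begin{proof}[\bf Proof.]
Write $a_{ij}=\psi_i(w_j)$ as above. Apply Lemma~\ref{cone} below to the path $(w_j)$, in the cone where all the $\psi_i$ are positive. Then apply it to the path $(\psi_i)$, in the cone of forms that are positive on the periodic path just obtained. The numbers $\psi_i(w_j)$, for $i,j\in\Z$, form the required tiling.
\end{proof}

\begin{lemma}\label{cone}
A path $w_1,\ldots,w_s$ in an open convex cone $\Omega\subset\R^k$ extends to a periodic path in $\Omega$, of period at most $s+O(k^3)$.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $U_{\geq0}$ be the monoid generated by the $y_i(t)$ with real $t>0$, and let $U_{>0}$ be the set of such products along $\Delta$. We use three standard facts \cite{BFZ}: the set $U_{>0}$ is open in the lower unitriangular group, its rational elements have rational parameters, and $U_{>0}U_{\geq0}\subset U_{>0}$.

Let $\mathcal F$ be the space of left cosets in $\SL{k}(\R)$ of the upper triangular matrices with positive diagonal. Call a point rational if it is represented by an element of $\SL{k}(\Z)$. Each $h\in\SL{k}(\Q)$ gives a chart $g\mapsto L(hg)$ of $\mathcal F$, defined where $hg$ is admissible. Its rational points are the flags of Section~\ref{chains}, for $\Lambda=h\Z^k$.

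Call a pair of points \defn{good} (resp.\ \defn{fair}) if, in some chart, they are given by $L$ and $LR$, where $R\in U_{>0}$ (resp.\ $R\in U_{\geq0}$), and
$$h^{-1}Lx\in\Omega\qquad\text{whenever } e_1\leq x\leq Re_1 \text{ coordinatewise.}$$
Being good is an open condition. We make three observations.
\begin{enumerate}
\item[1)] A good pair of rational points is joined by a unimodular chain $\gamma^{C_1k}$, by Theorem~\ref{chainthm}. The first columns of its frames lie in $h\Omega$, since any factorization $R=R_1R_2$ in $U_{\geq0}$ has $e_1\leq R_1e_1\leq Re_1$.
\item[2)] Let $g,g',g''$ be rational, with $(g,g')$ good and $(g',g'')$ fair. Then both pairs become good after a small rational change of $g'$. Indeed, in the chart of the second pair, replace $L$ by $L\varepsilon^{-1}$, with $\varepsilon\in U_{>0}$ rational and close to $I$.
\item[3)] Let $g\in\SL{k}(\Z)$, and let $A\in\SL{2}(\Z)$ have a positive lower left entry. If the first columns of $g$ and $g\varphi_i(A)$ lie in $\Omega$, then this pair is fair. To see it, use (\ref{step}) with $h=(I+\beta E_{i,i+1})g^{-1}$ and $\beta$ large, and the convexity of $\Omega$.
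\end{enumerate}

Prolong the path arbitrarily by $k-1$ vectors, and let $g_j=(w_j,\ldots,w_{j+k-1})$ for $1\leq j\leq s$. The points $g$ for which $(g_s,g)$ is good form a nonempty open set. Choose $g\in\SL{k}(\Z)$ in it, whose first column $p\in\Omega$ is not proportional to $w_1$. As $k\geq3$, there is $g'\in\SL{k}(\Z)$ with first column $p$ such that $w_1=g'(ce_1+He_2)$ with $H>0$. Let $g''=g'\varphi_1(A)$, where $A$ has first column $(c,H)$.

By Gaussian elimination, two elements of $\SL{k}(\Z)$ with the same first column differ by at most $\binom{k-1}{2}$ factors $\varphi_i(B)$ with $i\geq2$, followed by an upper unitriangular matrix. Since $S^2=-I$, each $B\in\SL{2}(\Z)$ is a product of at most four matrices with positive lower left entry. Apply this to $g,g'$ and to $g'',g_1$. By 3), we obtain a sequence of $O(k^2)$ rational points from $g_s$ to $g_1$, in which the first pair is good and the other consecutive pairs are fair. Applying 2) from left to right makes all the pairs good, without moving the ends.

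By 1), the list $g_1,\ldots,g_s$ therefore closes up into a cycle of $s+O(k^3)$ elements of $\SL{k}(\Z)$, all with first column in $\Omega$. Each is obtained from the previous one through a matrix with $1$'s on the subdiagonal and $0$'s below it. As in the proof of Lemma~\ref{dictionary}(i), their first columns form a periodic path.
\end{proof}

\section{Closing remarks}

\subsection*{The constant}
The constant $C$ is effective, but our proof makes it very large. It would be interesting to know the least width at which all totally positive matrices of $\SL{3}(\Z)$ appear. The hypothesis $k\geq 3$ enters the proof of Theorem~\ref{main} only through the existence of a type $j$ adjacent to a given type $i$.

\subsection*{What remains open}
Corollary~\ref{quiddity} is not a bijection with combinatorial objects, as the theorem of Conway and Coxeter is. It describes a quiddity outside a window of bounded length, and it neither lists nor counts the ways of filling that window. In particular, we do not know which congruence conditions can be imposed on all the letters at once. Finally, for $k\geq 4$, our results on friezes concern total positivity. They do not describe the friezes whose entries are positive while some other minors are not.

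\end{document}
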